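\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dl}{\operatorname{dl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The derived length of Lie rings with a fixed-point-free\\ automorphism satisfying a non-linear identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorems of Kreknin and Shalev bound the derived length of a Lie algebra with a fixed-point-free automorphism that is annihilated by a polynomial of given degree. We extend them to polynomial identities in several variables, which put no restriction on the number of eigenvalues. The same method solves the derived length problem for Lie rings $L$ with a metacyclic Frobenius group of automorphisms $FH$: if the kernel $F$ is fixed-point-free and $C_L(H)$ is solvable of derived length $d$, then $L$ is solvable of derived length bounded in terms of $d$ and $|H|$ alone. Both results rest on a relative form of Kreknin's theorem: in a cyclically graded Lie ring with trivial zero component, a graded subring containing all but $k$ of the components contains a term of the derived series that depends only on $k$. We give applications to finite groups and to torsion-free locally nilpotent groups.
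\end{abstract}

\section{Introduction}

\paragraph{Classic results.} A finite group with a fixed-point-free automorphism of prime order $n$ is nilpotent by Thompson \cite{Thompson}, and its class is bounded in terms of $n$ by Higman \cite{Higman}. Higman's proof goes through Lie rings. For Lie rings, Kreknin \cite{Kreknin} went further: a fixed-point-free automorphism of any finite order $n$ forces the derived length to be bounded in terms of $n$. Shalev \cite{Shalev} observed that Kreknin's argument depends only on the number of eigenvalues. Two later lines of research try to remove the order of the automorphism from such bounds.

In the first, one assumes that the automorphism satisfies a polynomial identity $f(x)\in\Z[x]$. Moens \cite{Moens} bounded the Fitting height of finite groups in this way for a large family of polynomials, Khukhro and Moens \cite{KM} did so for all primitive polynomials, and Burde and Moens \cite{BM} bound the nilpotency class for irreducible polynomials, away from finitely many primes. An identity of this kind limits the number of eigenvalues to $\deg(f)$.

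In the second, which goes back to a problem of Mazurov, the automorphism generates the kernel $F$ of a Frobenius group of automorphisms $FH$. One then asks for bounds that involve only the complement $H$ and its fixed points. Here the number of eigenvalues is unrestricted. For the nilpotency class, the problem was solved by Khukhro, Makarenko and Shumyatsky \cite{KMS}, following the work of Khukhro \cite{Khukhro08} and Makarenko and Shumyatsky \cite{MS}. In particular, a Lie ring $L$ with $C_L(F)=0$ and with $C_L(H)$ \emph{nilpotent} of class $c$ has derived length bounded in terms of $c$ and $|H|$ \cite[Theorem 5.6]{KMS}. Much less has been established when $C_L(H)$ is merely \emph{solvable}. The best result that we know of in the literature is due to Makarenko \cite{Makarenko}, who bounded the derived length of a Lie algebra $L$ when $|H|=2$ and $C_L(H)$ is metabelian.

\paragraph{A change in perspective.} Let $\delta_0(v_1):=v_1$ and
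$$\delta_{d+1}(v_1,\ldots,v_{2^{d+1}}):=[\delta_d(v_1,\ldots,v_{2^d}),\delta_d(v_{2^d+1},\ldots,v_{2^{d+1}})].$$
So the derived length $\dl(L)$ is at most $d$ if and only if $\delta_d$ vanishes on $L$. Throughout, we write $N:=2^d$.

\begin{definition}
Let $\alpha$ be an automorphism of a Lie ring $L$. A polynomial $f=\sum_{e}c_e\,x_1^{e_1}\cdots x_N^{e_N}$ is an \emph{identity of level $d$} of $\alpha$ if
$$\sum_e c_e\cdot\delta_d(\alpha^{e_1}(v_1),\ldots,\alpha^{e_N}(v_N))=0\qquad\text{for all }v_1,\ldots,v_N\in L.$$
For an automorphism of a group, we use group commutators and we replace the sum by the product of the $c_e$-th powers, taken in some fixed order.
\end{definition}

The identities considered above are of level $0$. At the other extreme, the constant $1$ is an identity of level $d$ precisely when $\dl(L)\le d$. In general, an identity of level $d$ makes $\delta_d$ vanish on all tuples of eigenvectors whose eigenvalues are \emph{generic}, in the sense that they lie outside the zero set of $f$. The condition $\dl(C_L(H))\le d$ has the same effect, for another notion of genericity. So both lines of research lead to one question: if a solvability law holds for generic eigenvalues, must a solvability law hold everywhere?

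\paragraph{Main results.} We will show in Theorem \ref{thm:generic} that the answer is positive. This gives the following two theorems.

\begin{theorem}\label{thm:identity}
Let $L$ be a finite Lie ring with a fixed-point-free automorphism $\alpha$. Let $f\in\Z[x_1,\ldots,x_N]$ be an identity of level $d$ of $\alpha$, of degree at most $D$ in each variable. If the content of $f$ is coprime to $|L|$, then
$$\dl(L)<(d+1)\cdot 2^{2D(2D+1)}.$$
The same bound holds if $L$ is a finite-dimensional Lie algebra over a field and $f$ is a non-zero polynomial over that field.
\end{theorem}

\begin{theorem}\label{thm:frobenius}
Let $FH$ be a finite Frobenius group with cyclic kernel $F$ and complement $H$ of order $q$, acting by automorphisms on a Lie ring $L$. If $C_L(F)=0$ and $\dl(C_L(H))\le d$, then
$$\dl(L)<B(d,q):=2(d+1)\cdot 2^{q^{2^{d+1}}}.$$
\end{theorem}

Theorem \ref{thm:frobenius} makes no assumption on the order of $F$ or on the additive group of $L$. It is false for non-cyclic kernels (Example \ref{ex:simple}).

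Let us call a finite group \emph{of small class} if, for every prime $p$, its Sylow $p$-subgroups have nilpotency class less than $p$.

\begin{corollary}\label{cor:groups}
Let $FH$ be as in Theorem \ref{thm:frobenius}.
\begin{enumerate}[\rm (a)]
\item If $FH$ acts on a finite group $G$ of small class, with $C_G(F)=1$ and $\dl(C_G(H))\le d$, then $\dl(G)\le d\cdot B(d,q)$.
\item If $FH$ acts on a torsion-free locally nilpotent group $G$, with $C_G(F)=1$ and $\dl(C_G(H))\le d$, then $\dl(G)<B(d,q)$.
\item The first statement of Theorem \ref{thm:identity} also holds for finite nilpotent groups of small class.
\end{enumerate}
\end{corollary}

The condition on the class is needed for the Lazard correspondence. We prove nothing about finite $p$-groups of class at least $p$.

The main new ingredient is a relative version of the theorem of Kreknin and Shalev, whose statement is the case $K=0$, with a better bound. We use gradings by the circle group $\T:=\R/\Z$, which contains every finite cyclic group.

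\begin{theorem}\label{thm:relative}
Let $L=\bigoplus_{a\in\T}L_a$ be a graded Lie ring with $L_0=0$. Let $K$ be a graded subring that contains $L_a$ for all but at most $k$ values of $a$. Then $K$ contains the term $L^{(m)}$ of the derived series, where $m=2^{k(k+1)}-1$.
\end{theorem}

The strategy is as follows. Theorem \ref{thm:relative} implies that a homogeneous element lying deep in the derived series can be traded for a bracket of two deep elements in many ways. In particular, the degree of the first factor can be made to avoid any prescribed set of bounded size. Repeating this from the root of a binary tree down to its leaves, we obtain a non-zero value of $\delta_d$ at generic degrees. To prove Theorem \ref{thm:relative} itself, we pass to the loop ring of $L$. There the filtration defined by $K$ and Kreknin's ordering of the degrees can be combined into a single subring.

\paragraph{Overview.} Section \ref{sec:prelim} fixes the notation and lists the results that we quote. Section \ref{sec:thin} makes the word ``generic'' precise. Theorem \ref{thm:relative} is proved in Section \ref{sec:relative}, and the remaining results in Section \ref{sec:main}. Section \ref{sec:examples} contains three examples.

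\section{Preliminaries}\label{sec:prelim}

From now on, a \emph{graded Lie ring} is a Lie ring $L=\bigoplus_{a\in\T}L_a$ with $[L_a,L_b]\subseteq L_{a+b}$. The terms $L^{(0)}:=L$ and $L^{(i+1)}:=[L^{(i)},L^{(i)}]$ of the derived series are graded ideals. We identify $\Z/n\Z$ with the subgroup of order $n$ of $\T$.

\begin{lemma}\label{lem:radical}
Let $L$ be a graded Lie ring, let $c\in\T$, and let $A$ be an additive subgroup of $L_c$. Set $Z_a:=\{x\in L_a\mid [x,L_{c-a}]\subseteq A\}$. Then $Z(L,A):=\bigoplus_a Z_a$ is a graded subring of $L$, and $[Z(L,A),L]_c\subseteq A$.
\end{lemma}

\begin{proof}
For $x\in Z_a$, $y\in Z_b$ and $z\in L_{c-a-b}$, we have $[[x,y],z]=[x,[y,z]]-[y,[x,z]]\in A$. The last statement is immediate from the definition.
\end{proof}

We also need the standard filtration of a Lie ring by a subring; cf.\ \cite{GS}.

\begin{lemma}\label{lem:filtration}
Let $K$ be a graded subring of $L$. Put $K^{[i]}:=L$ for $i<0$, put $K^{[0]}:=K$, and put $K^{[i]}:=\{x\in K^{[i-1]}\mid [x,L]\subseteq K^{[i-1]}\}$ for $i>0$. Then the $K^{[i]}$ form a descending chain of graded subgroups, and $[K^{[i]},K^{[j]}]\subseteq K^{[i+j]}$ for all $i,j\in\Z$.
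\end{lemma}

\begin{proof}
Only the last inclusion needs an argument. It is clear if $i<0$, if $j<0$, or if $i=j=0$. Otherwise we use induction on $i+j$. Let $x\in K^{[i]}$ and $y\in K^{[j]}$. Then $[x,y]\in[K^{[i-1]},K^{[j]}]\subseteq K^{[i+j-1]}$. The Jacobi identity gives
$$[[x,y],L]\subseteq [K^{[i-1]},K^{[j]}]+[K^{[i]},K^{[j-1]}]\subseteq K^{[i+j-1]}.$$
So $[x,y]\in K^{[i+j]}$.
\end{proof}

The next two theorems are used only for Corollary \ref{cor:groups}.

\begin{theorem}\label{thm:known}
Let a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ act on a finite group $G$, with $C_G(F)=1$.
\begin{enumerate}[\rm (a)]
\item {\rm (Rowley \cite{Rowley}; Khukhro \cite{Khukhro12})} The group $G$ is solvable and it has the same Fitting height as $C_G(H)$.
\item {\rm (\cite[Lemma 2.2 and Theorem 2.3]{KMS})} If $M$ is an $FH$-invariant normal subgroup of $G$, then $C_{G/M}(F)=1$ and $C_{G/M}(H)=C_G(H)M/M$.
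\end{enumerate}
\end{theorem}

\begin{theorem}[Lazard, Mal'cev; see {\cite[Chapter 10]{KhukhroBook}}]\label{thm:lazard}
Let $G$ be a finite $p$-group of class less than $p$, or a divisible torsion-free locally nilpotent group. Then the set $G$ carries the structure of a Lie ring, from which the group law is recovered by the Baker--Campbell--Hausdorff formula. The group and the Lie ring have the same automorphisms and the same derived length, and the construction is compatible with passing to (divisible, in the second case) subgroups.
\end{theorem}

\section{Thin sets and their properties}\label{sec:thin}

\subsection{Tree coordinates}

For $a=(a_1,\ldots,a_N)\in\T^N$, we write $|a|:=a_1+\cdots+a_N$. If $d>0$, then $a'$ and $a''$ denote the first and the second half of $a$.

\begin{definition}[$a^\sharp$]
If $d=0$, then $a^\sharp$ is the empty sequence. If $d>0$, then $a^\sharp$ is the concatenation $(|a'|,(a')^\sharp,(a'')^\sharp)$. We call $(|a|,a^\sharp)\in\T^N$ the \emph{tree coordinates} of $a$.
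\end{definition}

If $v_i\in L_{a_i}$, these coordinates list the degree of $\delta_d(v_1,\ldots,v_N)$, followed by the degree of the left factor of each of its $N-1$ brackets.

\begin{lemma}\label{lem:forms}
Let $R$ be a commutative ring and let $\Gamma\le\T$ be an $R$-module. There is an injective linear map $R^N\to R^N$, $l\mapsto u$, such that
$$l_1a_1+\cdots+l_Na_N=u_1b_1+\cdots+u_Nb_N$$
for every $a\in\Gamma^N$ with tree coordinates $b$. Moreover, $u_1=l_N$, and every other $u_j$ is a difference of two entries of $l$.
\end{lemma}

\begin{proof}
Let $l^\flat$ be empty if $d=0$, and let $l^\flat:=(l_{N/2}-l_N,(l')^\flat,(l'')^\flat)$ otherwise. We take $u:=(l_N,l^\flat)$. By induction on $d$,
$$l\cdot a=l_{N/2}|a'|+(l')^\flat\cdot(a')^\sharp+l_N(|a|-|a'|)+(l'')^\flat\cdot(a'')^\sharp=l_N|a|+l^\flat\cdot a^\sharp.$$
The sequence $u$ determines $(l_{N/2},(l')^\flat)$ and $(l_N,(l'')^\flat)$. So, again by induction, it determines $l$.
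\end{proof}

\begin{definition}[Thin sets]
A \emph{$k$-rule} is a map $E$ that assigns a subset of $\T$ with at most $k$ elements to every finite, possibly empty, sequence in $\T$. A sequence $(b_1,\ldots,b_s)$ \emph{avoids} $E$ if $b_j\notin E(b_1,\ldots,b_{j-1})$ for all $j$. A set $X\subseteq\T^N$ is \emph{$k$-thin} if there is a $k$-rule $E$ such that no element of $X$ has tree coordinates avoiding $E$.
\end{definition}

In other words, one can leave $X$ by choosing the tree coordinates one at a time, with at most $k$ values forbidden at each step.

\subsection{Two families of thin sets}

\begin{proposition}\label{prop:poly}
Let $\Gamma\le\T$ and let $\chi:\Gamma\to\F^\times$ be an injective homomorphism into the multiplicative group of a field. Let $f\in\F[x_1,\ldots,x_N]$ be non-zero and of degree at most $D$ in each variable. Then $\{a\in\Gamma^N\mid f(\chi(a_1),\ldots,\chi(a_N))=0\}$ is $2D$-thin.
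\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:forms}, with $R=\Z$, to the exponents of the monomials of $f$. This gives a non-zero Laurent polynomial $g(y_1,\ldots,y_N)$, with all exponents in $[-D,D]$, such that $f(\chi(a))=g(\chi(b))$ whenever $a\in\Gamma^N$ has tree coordinates $b$.

Call $(b_1,\ldots,b_j)\in\Gamma^j$ \emph{live} if $g(\chi(b_1),\ldots,\chi(b_j),y_{j+1},\ldots,y_N)\ne0$. For a live sequence $(b_1,\ldots,b_{j-1})$ with $j\le N$, let $E(b_1,\ldots,b_{j-1})$ consist of those $b_j\in\Gamma$ for which $(b_1,\ldots,b_j)$ is not live. The corresponding $\chi(b_j)$ are roots of a fixed non-zero Laurent polynomial in $y_j$ with exponents in $[-D,D]$, so there are at most $2D$ of them. On all other sequences, we let $E$ be empty. The empty sequence is live. So every $b\in\Gamma^N$ that avoids $E$ is live, which means that $g(\chi(b))\neq0$.
\end{proof}

The next set consists of the tuples that are \emph{dependent} in the sense of \cite{MS,KMS}.

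\begin{proposition}\label{prop:dep}
Let $n>1$ and let $\Omega$ be a group of $q$ units of $\Z/n\Z$ in which the difference of any two distinct elements is a unit. Let $X$ be the set of all $a\in(\Z/n\Z)^N$ such that
$$\omega_1a_1+\cdots+\omega_Na_N=a_1+\cdots+a_N$$
for some $\omega\in\Omega^N\setminus\{(1,\ldots,1)\}$. Then $X$ is $(q^N-1)$-thin.
\end{proposition}

\begin{proof}
Fix $\omega$ and apply Lemma \ref{lem:forms} with $R=\Z/n\Z$ and $l_i=\omega_i-1$. The equation becomes $u_1b_1+\cdots+u_Nb_N=0$, where $u\neq0$ and each $u_j$ is a difference of two elements of $\Omega$. So the last non-zero coefficient $u_j$ is a unit, and the equation determines $b_j$ from $b_1,\ldots,b_{j-1}$. We put this one value into $E(b_1,\ldots,b_{j-1})$. Doing so for each of the $q^N-1$ choices of $\omega$ gives the required rule.
\end{proof}

\section{A reduction from $(L,K)$ to the loop ring of $L$}\label{sec:relative}

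Let $L$ be a graded Lie ring. We write $\bar r$ for the image of $r\in\R$ in $\T$. The \emph{loop ring} of $L$ is the $\R$-graded Lie ring
$$\widehat L:=\bigoplus_{r\in\R}\widehat L_r,\qquad \widehat L_r:=L_{\bar r}\,t^r,\qquad [xt^r,yt^s]:=[x,y]\,t^{r+s}.$$
The map $\pi:\widehat L\to L$, $xt^r\mapsto x$, is a homomorphism of Lie rings. It maps $\widehat L_r$ bijectively onto $L_{\bar r}$.

\begin{definition}
Let $\Lambda$ be an $\R$-graded subring of $\widehat L$. We write $\Lambda_-:=\bigoplus_{r<0}\Lambda_r$ and $\Lambda_+:=\bigoplus_{r>0}\Lambda_r$. A \emph{gap} of $\Lambda$ is a real number $r>-1$ with $\Lambda_r\ne\widehat L_r$.
\end{definition}

\begin{proposition}\label{prop:gaps}
Let $L$ be a graded Lie ring with $L_0=0$, and let $\Lambda$ be an $\R$-graded subring of $\widehat L$ with at most $e$ gaps. Then $L^{(2^e-1)}\subseteq\pi(\Lambda_-)$.
\end{proposition}

As in Kreknin's proof \cite{Kreknin}, we will apply the induction hypothesis twice, with one derived step in between. His argument corresponds to the case in which all gaps lie in $(-1,0)$. Claim \ref{claim:subring} is what allows us to treat positive gaps as well.

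We use induction on $e$, for all $L$ simultaneously. If $e=0$, then $\pi(\Lambda_-)$ contains $L_{\bar r}$ for every $r\in(-1,0)$. Since $L_0=0$, we get $\pi(\Lambda_-)=L$. So we may assume that $\Lambda$ has exactly $e\geq1$ gaps. Let $u$ be the largest one, and let $P$ be the subring of $\widehat L$ generated by $\Lambda_-$ and $\widehat L_u$. It is $\R$-graded.

\begin{claim}\label{claim:subring}
The sum $\Lambda+P$ is a subring of $\widehat L$, and $(\Lambda+P)_-\subseteq P$.
\end{claim}

\begin{proof}
The elements $x\in\widehat L$ with $[x,\Lambda+P]\subseteq\Lambda+P$ form a subring. This subring contains $\Lambda_-$, because $\Lambda_-$ lies in both of the subrings $\Lambda$ and $P$. Let us check that it also contains $\widehat L_u$. Since $L_0=0$, we have $\Lambda=\Lambda_-+\Lambda_+$ and therefore $\Lambda+P=\Lambda_++P$. Clearly $[\widehat L_u,P]\subseteq P$. The maximality of $u$ gives
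$$[\widehat L_u,\Lambda_+]\subseteq\bigoplus_{r>u}\widehat L_r\subseteq\Lambda.$$
So the subring in question contains all of $P$. Together with $[\Lambda,\Lambda]\subseteq\Lambda$, this proves the first statement. The second follows from $\Lambda_-\subseteq P$.
\end{proof}

\begin{claim}\label{claim:radical}
We have $[\pi(P),L]_{\bar u}\subseteq\pi(\Lambda_u)$.
\end{claim}

\begin{proof}
Let $Z:=Z(L,\pi(\Lambda_u))$ be the subring of Lemma \ref{lem:radical}, for $c=\bar u$. It suffices to show that $Z$ contains $\pi(\widehat L_u)$ and $\pi(\Lambda_-)$. It contains $\pi(\widehat L_u)=L_{\bar u}$, because $L_0=0$. Now let $r<0$. Then $u-r>u$, so that $\widehat L_{u-r}=\Lambda_{u-r}$. Hence
$$[\pi(\Lambda_r),L_{\bar u-\bar r}]=\pi([\Lambda_r,\Lambda_{u-r}])\subseteq\pi(\Lambda_u),$$
and $\pi(\Lambda_r)\subseteq Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gaps}]
The subring $\Lambda+P$ has at most $e-1$ gaps. So the induction hypothesis and Claim \ref{claim:subring} give
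$$L^{(2^{e-1}-1)}\subseteq\pi((\Lambda+P)_-)\subseteq\pi(P).$$
Put $M:=L^{(2^{e-1})}$. Then $M\subseteq[\pi(P),L]$, and Claim \ref{claim:radical} shows that $\widehat M_u\subseteq\Lambda_u$. Now consider $\Lambda\cap\widehat M$ as a subring of the loop ring $\widehat M$. Each of its gaps is a gap of $\Lambda$, and $u$ is not among them. The induction hypothesis, applied to $M$, therefore gives
$$L^{(2^e-1)}=M^{(2^{e-1}-1)}\subseteq\pi((\Lambda\cap\widehat M)_-)\subseteq\pi(\Lambda_-).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Let $S$ be the set of all $a\in\T$ with $L_a\not\subseteq K$, so that $|S|\le k$. Using the filtration of Lemma \ref{lem:filtration}, we define
$$\Lambda_r:=\bigl(K^{[-\lfloor r\rfloor]}\bigr)_{\bar r}\;t^r\qquad(r\in\R).$$
Since $-\lfloor r\rfloor-\lfloor s\rfloor\ge-\lfloor r+s\rfloor$, that lemma shows that $\Lambda:=\bigoplus_r\Lambda_r$ is a subring of $\widehat L$. By construction, $\pi(\Lambda_-)\subseteq K$.

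Let us count the gaps of $\Lambda$. There are none in $[1,\infty)$. A number $r\in[0,1)$ is a gap if and only if $\bar r\in S$, so there are at most $k$ of these. Finally, let $r\in(-1,0)$ be a gap and put $a:=\bar r\ne0$. Then $L_a\not\subseteq K^{[1]}$. Suppose that $a\notin S$. Then $L_a\subseteq K$, so that $[L_a,L_b]\not\subseteq K$ for some $b$. This forces $a+b\in S$ and, since $K$ is a subring, also $b\in S$. So $a$ is either an element of $S$ or a difference of two distinct elements of $S$.

Altogether, there are at most $k+k+k(k-1)=k(k+1)$ gaps. Proposition \ref{prop:gaps} finishes the proof.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\subsection{Generic solvability implies solvability}

In this subsection, $L$ is a graded Lie ring with $L_0=0$. We fix $k\ge0$ and put $\mu:=2^{k(k+1)}$.

\begin{lemma}\label{lem:split}
Let $m\ge0$, let $c\in\T$, and let $A$ be an additive subgroup of $L_c$ that does not contain $L^{(m+\mu)}_c$. For every set $S\subseteq\T$ with $|S|\le k$, there is some $a\notin S$ such that $[L^{(m)}_a,L^{(m)}_{c-a}]\not\subseteq A$.
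\end{lemma}

\begin{proof}
Suppose otherwise and put $M:=L^{(m)}$. Then the graded subring $Z:=Z(M,A\cap M)$ of $M$ contains $M_a$ for every $a\notin S$. Theorem \ref{thm:relative} gives $M^{(\mu-1)}\subseteq Z$. But then $L^{(m+\mu)}_c=M^{(\mu)}_c\subseteq[Z,M]_c\subseteq A$, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:tree}
Let $d\geq0$, let $c\in\T$, and let $A$ be an additive subgroup of $L_c$ that does not contain $L^{(d\mu)}_c$. For every $k$-rule $E$, there exist $a\in\T^N$ and $v_i\in L_{a_i}$ such that $|a|=c$, the sequence $a^\sharp$ avoids $E$, and $\delta_d(v_1,\ldots,v_N)\notin A$.
\end{proposition}

\begin{proof}
We use induction on $d$. If $d=0$, then $a^\sharp$ is empty and any $v_1\in L_c\setminus A$ will do. Let $d>0$ and put $M:=L^{((d-1)\mu)}$. By Lemma \ref{lem:split}, there exist $b\notin E(\varnothing)$, $y\in M_b$ and $z\in M_{c-b}$ with $[y,z]\notin A$.

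We first replace $y$. The subgroup $A':=\{x\in L_b\mid[x,z]\in A\}$ does not contain $y$. So we may apply the induction hypothesis to $A'$ and to the rule $s\mapsto E(b,s)$. We obtain a tuple $a'$ with $|a'|=b$ such that $(b,(a')^\sharp)$ avoids $E$, and a value $y^*$ of $\delta_{d-1}$ at elements of degrees $a'$ such that $[y^*,z]\notin A$.

We next replace $z$. The subgroup $A'':=\{x\in L_{c-b}\mid[y^*,x]\in A\}$ does not contain $z$. So we may apply the induction hypothesis to $A''$ and to the rule $s\mapsto E(b,(a')^\sharp,s)$. We obtain a tuple $a''$ with $|a''|=c-b$ such that $(b,(a')^\sharp,(a'')^\sharp)$ avoids $E$, and a value $z^*$ of $\delta_{d-1}$ at elements of degrees $a''$ such that $[y^*,z^*]\notin A$. The tuple $a:=(a',a'')$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $L$ be a graded Lie ring with $L_0=0$ and let $X\subseteq\T^N$ be $k$-thin. Suppose that $\delta_d(L_{a_1},\ldots,L_{a_N})=0$ for all $a\notin X$. Then $L$ is solvable and
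$$\dl(L)<(d+1)\cdot2^{k(k+1)}.$$
\end{theorem}

\begin{proof}
Let $E$ be a $k$-rule showing that $X$ is thin, and put $M:=L^{(d\mu)}$. Suppose that $M_c\ne0$ for some $c\notin E(\varnothing)$. We apply Proposition \ref{prop:tree} to $A=0$ and to the rule $s\mapsto E(c,s)$. This gives a tuple $a$ with $\delta_d(L_{a_1},\ldots,L_{a_N})\neq0$ whose tree coordinates avoid $E$. Then $a\notin X$, contrary to our assumption.

So $M$ has at most $k$ non-zero components. Theorem \ref{thm:relative}, applied to the zero subring of $M$, gives $M^{(\mu-1)}=0$. Hence $\dl(L)\le d\mu+\mu-1$.
\end{proof}

\subsection{Identities of level $d$}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Suppose first that $L$ is a finite-dimensional Lie algebra over a field $\F$. By multilinearity, we may assume that $\F$ is algebraically closed. The eigenvalues of $\alpha$ generate a finitely generated subgroup of $\F^\times$. Its torsion subgroup is cyclic, so it is the image of a subgroup $\Gamma\le\T$ under an injective homomorphism $\chi$. For $a\in\Gamma$, let $L_a$ be the generalized eigenspace of $\alpha$ for $\chi(a)$. This defines a grading with $L_0=0$.

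Fix $a\in\Gamma^N$ and put $W:=L_{a_1}\otimes\cdots\otimes L_{a_N}$. Let $\alpha_i$ be the operator on $W$ that applies $\alpha$ to the $i$-th factor. Our identity says that the linear map $\delta_d:W\to L$ vanishes on the image of $f(\alpha_1,\ldots,\alpha_N)$. The operators $\alpha_i-\chi(a_i)$ are nilpotent and they commute. So $f(\alpha_1,\ldots,\alpha_N)$ is invertible whenever $f(\chi(a_1),\ldots,\chi(a_N))\neq0$, and then $\delta_d(W)=0$. Proposition \ref{prop:poly} and Theorem \ref{thm:generic} now give the bound.

Suppose next that $L$ is a finite Lie ring. It is the direct sum of its primary components, so we may assume that $|L|>1$ is a power of a prime $p$. Write $\alpha=\sigma\nu$, where $\sigma$ and $\nu$ are powers of $\alpha$, the order $n$ of $\sigma$ is coprime to $p$, and $\nu$ is a $p$-element. Then $C_L(\sigma)=0$, since otherwise $\nu$ would have a non-zero fixed point in this $p$-group.

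We extend the scalars from the $p$-adic integers $\Z_p$ to the local ring $R:=\Z_p[\xi]$, where $\xi$ is a primitive $n$-th root of unity. Then $L$ is graded by the eigenspaces $L_a:=\{x\mid\sigma(x)=\xi^ax\}$ for $a\in\Z/n\Z$. We have $L_0=0$, and $\alpha-\xi^a$ is nilpotent on $L_a$. The argument above, with tensor products over $R$, shows that $\delta_d(L_{a_1},\ldots,L_{a_N})=0$ whenever $f(\xi^{a_1},\ldots,\xi^{a_N})$ is a unit, that is, whenever it is non-zero in the residue field $\F$ of $R$. The image of $\xi$ in $\F$ still has order $n$. The image of $f$ over $\F$ is non-zero, by our assumption on the content. So Proposition \ref{prop:poly} and Theorem \ref{thm:generic} apply again.
\end{proof}

\subsection{Frobenius groups of automorphisms}

\begin{proof}[Proof of Theorem \ref{thm:frobenius}]
\emph{Step 1: if $n:=|F|$ is invertible on $L$, then $\dl(L)<B(d,q)/2$.} Let $\varphi$ generate $F$ and let $\xi$ be a primitive complex $n$-th root of unity. Since $\Z[\xi]$ is free over $\Z$, the hypotheses are preserved when we replace $L$ by $L\otimes_\Z\Z[\xi]$. The idempotents $n^{-1}\sum_j\xi^{-aj}\varphi^j$ decompose $L$ into the direct sum of the eigenspaces $L_a:=\{x\mid\varphi(x)=\xi^ax\}$ for $a\in\Z/n\Z$. This is a grading with $L_0=C_L(F)=0$.

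Define the homomorphism $\omega:H\to(\Z/n\Z)^\times$ by $h^{-1}\varphi h=\varphi^{\omega(h)}$. Then $h(L_a)=L_{\omega(h)a}$. Every $h\ne1$ acts on $F$ without non-trivial fixed points, so $\omega(h)-1$ is a unit. It follows that $\omega$ is injective and that $\Omega:=\omega(H)$ satisfies the assumption of Proposition \ref{prop:dep}. Let $X$ be the thin set of that proposition.

We now use orbit sums, as in \cite{MS,KMS}. Let $a\in(\Z/n\Z)^N\setminus X$ and let $v_i\in L_{a_i}$. The elements $\sum_{h\in H}h(v_i)$ lie in $C_L(H)$, so that
$$\sum_{h_1,\ldots,h_N\in H}\delta_d(h_1(v_1),\ldots,h_N(v_N))=0.$$
The summand indexed by $(h_1,\ldots,h_N)$ has degree $\sum_i\omega(h_i)a_i$. Since $a\notin X$, this degree equals $|a|$ only for $h_1=\cdots=h_N=1$. So $\delta_d(v_1,\ldots,v_N)=0$. We may therefore apply Theorem \ref{thm:generic} with $k=q^N-1$. Since $k(k+1)<q^{2N}$, we obtain $\dl(L)<B(d,q)/2$.

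\emph{Step 2: if the additive group of $L$ is a $p$-group, then $\dl(L)<B(d,q)/2$.} Write $F=F_p\times F_{p'}$. A non-zero element of $C_L(F_{p'})$ would lie in a finite $F_p$-invariant additive subgroup of $C_L(F_{p'})$, and this subgroup would contain a non-zero fixed point of $F$. So $C_L(F_{p'})=0$. If $F_{p'}=1$, then $L=0$. Otherwise we apply Step 1 to the Frobenius group $F_{p'}H$.

\emph{Step 3: the general case.} The torsion ideal $T$ of $L$ is the direct sum of its primary components, so Step 2 gives $\dl(T)<B(d,q)/2$. The quotient $L/T$ embeds into $L\otimes\Q$. Since $\Q$ is flat over $\Z$, we have $C_{L\otimes\Q}(F)=0$ and $C_{L\otimes\Q}(H)=C_L(H)\otimes\Q$. So Step 1 gives $\dl(L/T)<B(d,q)/2$. Adding the two bounds finishes the proof.
\end{proof}

\subsection{Groups}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
(a) By Theorem \ref{thm:known}(a), the group $G$ is solvable of Fitting height at most $d$. So it suffices to show that $\dl(Q)<B(d,q)$ for every Sylow subgroup $Q$ of a factor of the Fitting series. Theorem \ref{thm:known}(b) gives $C_Q(F)=1$ and $\dl(C_Q(H))\le d$. Since $Q$ is of small class, we may pass to its Lie ring by Theorem \ref{thm:lazard} and apply Theorem \ref{thm:frobenius}.

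(b) The action extends to the Mal'cev completion $G^*$ of $G$. Every element of $G^*$ has a positive power in $G$, and roots in $G^*$ are unique. So $C_{G^*}(F)=1$, and $C_{G^*}(H)$ is the completion of $C_G(H)$. Completion preserves the derived length \cite{KhukhroBook}. We conclude with Theorems \ref{thm:lazard} and \ref{thm:frobenius}.

(c) We may assume that $G$ is a $p$-group of class less than $p$. Let $L$ be its Lie ring. It suffices to show that $f$ is also an identity of level $d$ of $\alpha$ on $L$. If $N\ge p$, then $\delta_d$ vanishes on $L$ and this is clear. Otherwise, we substitute $v_1^s,\ldots,v_N^s$ into the group identity and expand by the Baker--Campbell--Hausdorff formula. We obtain $\sum_{j=N}^{p-1}s^jw_j=0$ for all $s\in\Z$, where the $w_j\in L$ do not depend on $s$ and
$$w_N=\sum_ec_e\cdot\delta_d(\alpha^{e_1}(v_1),\ldots,\alpha^{e_N}(v_N)).$$
The matrix $(s^j)_{1\le s,j\le p-1}$ is invertible modulo $p$. So $w_N=0$.
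\end{proof}

\section{Examples}\label{sec:examples}

An identity of positive level need not bound the number of eigenvalues.

\begin{example}
Let $p$ be an odd prime and let $L$ be the Heisenberg algebra over $\F_p$ with basis $v_1,w_1,\ldots,v_r,w_r,z$ and brackets $[v_i,w_i]=z$. Choose distinct $\lambda_1,\ldots,\lambda_r\in\F_p\setminus\{0,1,2\}$. Then $v_i\mapsto\lambda_iv_i$, $w_i\mapsto2\lambda_i^{-1}w_i$, $z\mapsto2z$ defines a fixed-point-free automorphism. It has the identity $x_1x_2-2$ of level $1$. But each of its identities of level $0$ that is non-zero modulo $p$ has degree at least $r$.
\end{example}

Theorem \ref{thm:relative} cannot be deduced from the case $K=0$ by factoring out an ideal contained in $K$. Moreover, its bound has to grow at least linearly with $k$.

\begin{example}
Let $k\geq2$ and let $L:=\bigoplus_{j=1}^k\Q[y_1,\ldots,y_{j-1}]\,\partial_j$ be the Lie algebra of triangular vector fields. We grade it by a copy of $\Z$ in $\T$, with $\deg(y_j)=-\deg(\partial_j)=k+1-j$. The constant fields have the degrees $-1,\ldots,-k$, and all other monomial fields have positive degree. So $L_0=0$, and the subalgebra $K:=\bigoplus_{a>0}L_a$ misses exactly $k$ of the infinitely many non-zero components.

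Every non-zero field can be differentiated to a non-zero constant field. So $K$ contains no non-zero ideal of $L$. Since $[\partial_i,g\partial_j]=(\partial_ig)\partial_j$, an induction on $i$ shows that $L^{(i)}$ contains $\Q[y_1,\ldots,y_{j-1}]\,\partial_j$ for all $j>i$. In particular, $\partial_k\in L^{(k-1)}\setminus K$.
\end{example}

The last example is well known; cf.\ \cite{KMS}. It shows that our assumptions cannot be dropped.

\begin{example}\label{ex:simple}
Let $p\ge5$ and let $L$ be $\F_p^3$ with the vector product. This is a simple Lie algebra. The Frobenius group $A_4=FH$ acts on it: the Klein group $F$ changes an even number of signs, and $H$ permutes the coordinates cyclically. Then $C_L(F)=0$ and $C_L(H)$ is one-dimensional. So Theorem \ref{thm:frobenius} fails for non-cyclic kernels, and Theorem \ref{thm:relative} fails for gradings by the Klein group. The trivial automorphism of $L$ has the identity $x_1-1$ at every level. So Theorem \ref{thm:identity} fails for automorphisms with fixed points.
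\end{example}

\end{document}
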